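\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\renewcommand{\H}{{\mathbb H}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\NN}{{\mathcal N}}
\newcommand{\UU}{{\mathcal U}}
\newcommand{\BB}{{\mathcal B}}
\newcommand{\XX}{{\mathcal X}}
\newcommand{\ra}{\rightarrow}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title{The geometry of escaping Fatou components with rank 1 limit functions for transcendental H\'enon maps}
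\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that if $a>1$ and $f$ is a transcendental entire function bounded in a right half plane, then $F(z,w)=(f(z)+aw,z)$ has an invariant escaping Fatou component which is biholomorphic to the bidisk and on all of which $F$ is conjugate to $(aw,z)$. We find the optimal growth condition on $f$ for this to hold. With no assumption on $f$, we prove that for $|a|<1$ every invariant escaping component with two limit functions of rank 1 is biholomorphic to $\H\times\C$. We also show that, for every $a\neq0$, the number of limit functions of rank 1 can be any integer $p\geq2$, or infinite.
\end{abstract}

\section{Introduction}

A \emph{transcendental H\'enon map} is an automorphism of $\C^2$ of the form
$$F(z,w)=(f(z)+aw,z),\qquad a\in\C^*,\quad f \text{ transcendental entire}$$
(see \cite{Duj04,ABFP19}). Its \emph{Fatou components} are the maximal domains on which the iterates, viewed as maps to $\P^2$, form a normal family. The locally uniform limits of subsequences of iterates on a component $U$ are its \emph{limit functions}, and their images are its \emph{limit sets}. One calls $U$ \emph{escaping} when all its limit sets lie in the line at infinity $\ell^\infty\simeq\hat\C$. A limit function then has \emph{rank 1} exactly when it is nonconstant.

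Invariant recurrent components have been classified \cite{BS91,ABFP19,BT26}, while escaping ones are known mostly through examples. The first, in \cite[Section 5]{ABFP19}, has a constant limit function. Benini, Saracco and Zedda \cite{BSZ20} proved that if $a>1$ and $f$ is bounded in a right half plane, then there is an invariant escaping component $U$ with two limit functions of rank 1, and $F$ is conjugate to
$$L(z,w)=(aw,z)$$
on a subset of $U$. For $f(z)=e^{-z}$ they showed that the conjugacy extends to $U$ and that $U\simeq\H\times\H$. The same geometry was later found for cycles of components when $f(z)=e^{-z^m}$ and $a=\delta e^{2\pi i/m}$ with $\delta>2$, by Beltrami, Benini and Saracco \cite{BBS23} for $m=2$ and by Beltrami \cite{Bel24} for all $m\geq 2$. In each case the whole component is identified by using the growth of the particular function $f$ outside the region where it is small.

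We use only the fact that $f$ is transcendental. Our preliminary result is that this forces suitably rescaled iterates to be a normal family (Proposition~\ref{prop:rescaled}), with the following consequences.

\begin{prop}[Restrictions on rank 1 limit functions]\label{prop:intro}
Let $U$ be an invariant escaping Fatou component of a transcendental H\'enon map, having a limit function of rank 1.
\begin{enumerate}
\item Every limit function of rank 1 omits $0$ and $\infty$, and $U$ is biholomorphic neither to $\C^2$ nor to $\C\times\C^*$.
\item If $U$ has only finitely many limit functions $h_1,\dots,h_p$, then all of them have rank 1 and their product is a constant $\lambda$ with $|\lambda|\geq1$ and $|\lambda|^2\geq|a|^p$. In particular $p\geq2$.
\end{enumerate}
\end{prop}

Our main result removes the assumption $f(z)=e^{-z}$ from the theorem of \cite{BSZ20}, weakens its boundedness assumption, and determines the limit sets.

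\begin{thm}[Global linearization]\label{thm:main}
Let $a>1$ and let $f$ be a transcendental entire function such that
\begin{equation}\label{eq:growth}
f(z)=O\left(\frac{|z|}{(\log|z|)^N}\right)\quad\text{for every $N$, as $z\ra\infty$ in a right half plane.}
\end{equation}
Then $F$ has an invariant escaping Fatou component $U$ with the following properties.
\begin{enumerate}
\item $U$ has exactly two limit functions $h_1,h_2$, and both are submersions.
\item $F$ is conjugate to $L$ on all of $U$, by a biholomorphism $\Phi:U\ra\Omega\times\Omega$, where $\Omega$ is a simply connected domain with $\H\subset\Omega\subset\C^*$.
\item $U$ is biholomorphic to $\H\times\H$.
\item $h_1(U)=h_2(U)$. This set is $\C\setminus(-\infty,0]$ if $\Omega=\H$, and $\C^*$ otherwise.
\end{enumerate}
\end{thm}

The last item corrects a statement of \cite{BSZ20}, see Remark~\ref{rem:correction}. Theorem~\ref{thm:main} is a special case of Theorem~\ref{thm:product}, which allows any complex $a$ with $|a|>1$ and also covers the maps in \cite{BBS23,Bel24}. Among monotone bounds on $|f(z)/z|$, condition (\ref{eq:growth}) is exactly the right one.

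\begin{thm}[Optimality of the growth condition]\label{thm:sharp}
Let $a>1$, and let $\epsilon:[1,\infty)\ra(0,\infty)$ be a nonincreasing function which, for some $N$, is not $O((\log r)^{-N})$ as $r\ra\infty$. Then there is a transcendental entire $f$ with
$$|f(z)|\leq C\big(1+|z|\,\epsilon(|z|)\big)\qquad\text{for }\Re z\geq1$$
such that $F$ has an invariant escaping component $U$ with exactly two limit functions, both of rank 1, and $F|_U$ is conjugate to $L$ on a domain containing $\H\times\H$, but $U$ is not biholomorphic to $\H\times\H$. It is biholomorphic to the tube domain over a convex pentagon.
\end{thm}

We then drop all assumptions on $f$. Below, $z_n$ is the first coordinate of $F^n$.

\begin{thm}[Components with two limit functions]\label{thm:two}
Let $U$ be an invariant escaping Fatou component of a transcendental H\'enon map with exactly two limit functions $h_1,h_2$, of rank 1. Let $\lambda=h_1h_2$, so that $|\lambda|\geq\max(1,|a|)$.
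\begin{enumerate}
\item If $|\lambda|>|a|$, and in particular whenever $|a|<1$, then $U$ is biholomorphic to $\H\times\C$ and $F|_U$ is conjugate to $(z,w)\mapsto(\mu z,w)$ for some $\mu>1$.
\item If $|a|>1$ and, on some ball in $U$, $z_{n+2}/z_n=a+O(n^{-N})$ uniformly for every $N$ (so that $\lambda=a$), then $U$ is biholomorphic to $\H\times\H$ and $F|_U$ is conjugate to $L$ on a product domain.
\end{enumerate}
\end{thm}

We do not classify the remaining components with $|\lambda|=|a|$. Theorem~\ref{thm:sharp} shows that further complex structures do occur among them.

The examples with rank 1 limit functions in \cite{BSZ20,BBS23,Bel24} all have $|a|>1$ and two limit functions. Neither feature is necessary: the bound $p\geq2$ is the only restriction on the pair $(a,p)$.

\begin{thm}[Any Jacobian and any number of limit functions]\label{thm:exist}
For every $a\in\C^*$ and every $p\in\{2,3,\dots\}\cup\{\infty\}$ there is a transcendental entire $f$ such that $F$ has an invariant escaping Fatou component with exactly $p$ limit functions (infinitely many if $p=\infty$), all of rank 1. For $p=2$ one can arrange that $|\lambda|>|a|$.
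\end{thm}

\subsection*{Notation}
We write $\H=\{\Re z>0\}$, $\D$ for the unit disk, and identify $[p:q:0]\in\ell^\infty$ with $p/q\in\hat\C$. We set $z_{-1}=w$, so that $F^n=(z_n,z_{n-1})$ and
\begin{equation}\label{eq:rec}
f(z_n)=z_{n+1}-az_{n-1}.
\end{equation}
Convergence of maps is locally uniform unless stated otherwise. If a sequence of iterates converges to a map into $\ell^\infty$ on an open subset of a Fatou component, then it does so on the whole component, by normality and the identity principle. Invariant components satisfy $F(U)=U$.

\section{Rescaled iterates in escaping components}\label{sect:rescaled}

In this section we prove Proposition~\ref{prop:intro}. The estimates refine the slow growth lemma of \cite{BSZ20}, and are analogous to those of Baker \cite{Bak88} in one variable. Transcendence enters through the fact that $\max_{|z|=r}|f(z)|/r\ra\infty$ as $r\ra\infty$.

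\begin{lem}\label{lem:zero}
Let $G\subset\C^2$ be a domain and $s_n\ra\infty$. Suppose that, along a sequence of indices $n$, the functions $z_{n\pm1}/s_n$ are locally bounded on $G$ and $z_n/s_n$ converges to a nonconstant function $Z$. Then, along this sequence, the functions $f(s_n\zeta)/s_n$ are locally bounded on $Z(G)$. Hence $Z(G)$ contains neither $0$ nor a circle centered at $0$.
\end{lem}
\begin{proof}
Given $P\in G$, take a small one-dimensional disk $\Delta\Subset G$ centered at $P$ on which $Z$ is nonconstant. By Rouch\'e's Theorem, $(z_n/s_n)(\Delta)$ contains a fixed disk centered at $Z(P)$ for large $n$. By (\ref{eq:rec}), $f(z_n)/s_n$ is bounded on $\Delta$, which gives the first claim. Since $f$ is transcendental, $f(s_n\zeta)/s_n$ is unbounded on every circle centered at $0$.
\end{proof}

\begin{lem}\label{lem:bloch}
Suppose that on a domain $U$, along a sequence of indices $n$, we have $F^n\ra h$ and $F^{n+1}\ra h'$, where neither of $h,h':U\ra\ell^\infty$ is identically $0$ or identically $\infty$. Let $\XX$ be the set where $h$ or $h'$ equals $0$ or $\infty$, let $P_0\in U\setminus\XX$, and set $s_n=z_n(P_0)$. Then, along this sequence, $z_{n-1}/s_n$, $z_n/s_n$ and $z_{n+1}/s_n$ are locally bounded on $U$, and the limits of $z_n/s_n$ have no zeros. Moreover $h$ omits $0$ and $h'$ omits $\infty$.
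\end{lem}
\begin{proof}
Let $B\Subset U\setminus\XX$ be a ball. On $B$ we have $z_n\ra\infty$ uniformly and the ratios $z_{n\pm1}/z_n$ are bounded, so $|f(z_n)|\leq C|z_n|$ by (\ref{eq:rec}). Thus, for large $n$, the set $z_n(B)$ contains no circle centered at $0$, and the image of $B$ under a branch of $\log z_n$ contains no disk of radius larger than $\pi$. Bloch's Theorem, applied on complex lines, gives
$$\|d\log z_n(P)\|\leq C'/\dist(P,\partial B),\qquad P\in B,$$
with $C'$ an absolute constant.

Since $\XX$ is a proper analytic subset, $U\setminus\XX$ is connected. So $z_n/s_n$, and with it $z_{n\pm1}/s_n$, is locally bounded on $U\setminus\XX$. Each point of $\XX$ is the center of a small disk in $U$ whose boundary avoids $\XX$. The maximum principle on this disk and its small translates gives local boundedness on $U$.

Pass to a subsequence along which $z_{n-1}/s_n$, $z_n/s_n$, $z_{n+1}/s_n$ converge to $W,Z,Z'$. Either $Z\equiv1$ or Lemma~\ref{lem:zero} applies, so $Z$ has no zeros. Hence $1/h=W/Z$ and $h'=Z'/Z$ are finite on $U$.
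\end{proof}

\begin{prop}[Normality of the rescaled iterates]\label{prop:rescaled}
Let $U$ be a Fatou component, not necessarily invariant, on which $F^{pn+j-1}\ra h_j$ for $j=1,\dots,p$, where the $h_j:U\ra\ell^\infty$ are nonconstant. Then the $h_j$ omit $0$ and $\infty$. Given $P_0\in U$, set $Z_n=z_n/z_n(P_0)$ for large $n$.
\begin{enumerate}
\item $U$ is a connected component of the open set on which $(Z_n)$ is locally bounded, and the limits of $(Z_n)$ have no zeros in $U$.
\item $\lambda=h_1\cdots h_p=\lim z_{n+p}/z_n$ is constant, $|\lambda|\geq1$ and $|\lambda|^2\geq|a|^p$.
\end{enumerate}
\end{prop}
\begin{proof}
Apply Lemma~\ref{lem:bloch} to each residue class modulo $p$. The $h_j$ omit $0$ and $\infty$, so any $P_0$ is allowed, and $(Z_n)$ is locally bounded on $U$. Let $G\supset U$ be the component of the set of local boundedness. The numbers $|z_{n+1}(P_0)/z_n(P_0)|$ are bounded away from $0$ and $\infty$, so by Lemma~\ref{lem:zero} the limits of $(Z_n)$ have no zeros in $G$. Therefore $z_n\ra\infty$ and $z_n/z_{n-1}$ is locally bounded on $G$. So the iterates $F^n=[z_n/z_{n-1}:1:1/z_{n-1}]$ are normal on $G$, and $G=U$.

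For $P\in U$ we have $Z_{n+p}(P)/Z_n(P)\ra\lambda(P)/\lambda(P_0)$, while $|Z_n(P)|$ stays bounded away from $0$ and $\infty$. So $|\lambda|$ is constant, and hence so is $\lambda$. Since $z_n(P_0)\ra\infty$ and $|z_n(P_0)|^{1/n}\ra|\lambda|^{1/p}$, we have $|\lambda|\geq1$. The Jacobian of $(Z_n,Z_{n-1})$ is $(-a)^n/(z_n(P_0)z_{n-1}(P_0))$. It is bounded by Cauchy's estimates, so $|a|\leq|\lambda|^{2/p}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:intro}]
Let $F^n\ra h$ along a sequence, with $h$ nonconstant. Then $F^{n+1}\ra h\circ F$, and Lemma~\ref{lem:bloch} shows that $h$ omits $0$ and $h\circ F$ omits $\infty$. As $F(U)=U$, $h$ omits both values. The limits $W,Z$ in the proof of that lemma satisfy $Z=W\circ F$ and $Z/W=h$, so $Z$ is nonconstant. By Lemma~\ref{lem:zero} it omits at least two finite values. By Picard's Theorem there is no such function on $\C^2$ or $\C\times\C^*$.

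Suppose that there are $p<\infty$ limit functions. The map $h\mapsto h\circ F$ permutes them. For a metric inducing locally uniform convergence, the distance from $F^n|_U$ to the set of limit functions tends to $0$. For large $n$, if $h$ is the one closest to $F^n$, then $h\circ F$ is the one closest to $F^{n+1}$. So they form a single cycle, all have rank 1, and after relabeling $F^{pn+j-1}\ra h_j$. Now apply Proposition~\ref{prop:rescaled}. If $p=1$ then $h_1=\lambda$ would be constant.
\end{proof}

\section{Escaping components on which $F$ is conjugate to $L$}\label{sect:linear}

In this section $f$ is any transcendental entire function and $|a|>1$. As in \cite{ABFP19,BSZ20}, we look for the conjugacy as the limit of
$$\Phi_n:=L^{-2n}\circ F^{2n}=a^{-n}F^{2n}=:(x_n,y_n).$$
Set $f_n(\zeta):=a^{-n}f(a^n\zeta)$ and $T_{m,n}:=\Phi_m\circ\Phi_n^{-1}$. By (\ref{eq:rec}),
\begin{equation}\label{eq:T}
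T_{n+1,n}(x,y)=\big(x+f_{n+1}(y'),\,y'\big),\qquad y'=y+a^{-1}f_n(x).
\end{equation}
Let $\BB\subset\C$ be the open set on which $(f_n)$ is locally bounded. Then $a\BB=\BB$, and $0\notin\BB$ because $f$ is transcendental. By the maximum principle, the components of $\BB$ are simply connected.

\subsection{Conjugacy of $F$ to a linear map}

Let $\UU$ be the set of points near which $\Phi_n$ converges uniformly. Let $V$ be the set of points near which $T_{m,n}\ra\id$ uniformly as $m\geq n\ra\infty$. Both sets are open. Note that $Q\in V$ if $\sum\sup\|T_{n+1,n}-\id\|<\infty$ on a neighborhood of $Q$, and more generally if $T_{n+1,n}\ra\id$ and $\sum\sup\|T_{n+2,n}-\id\|<\infty$ there.

\begin{prop}\label{prop:conj}
The map $\Phi=(x_\infty,y_\infty):=\lim\Phi_n$ is a biholomorphism from $\UU$ onto $V$, and $V\subset\BB\times\BB$. We have $F(\UU)=\UU$ and $\Phi\circ F=L\circ\Phi$. Every component of $\UU$ is an escaping Fatou component with exactly two limit functions,
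$$h_1=x_\infty/y_\infty,\qquad h_2=a\,y_\infty/x_\infty.$$
\end{prop}
\begin{proof}
The $\Phi_n$ are injective with Jacobian $1$. So $\Phi$ has Jacobian $1$ and is injective by Hurwitz's Theorem, and $\Phi_n^{-1}\ra\Phi^{-1}$ on $\Phi(\UU)$. This gives $\Phi(\UU)\subset V$.

Conversely, let $T_{m,n}\ra\id$ uniformly on the ball $B(Q,3r)$. Fix $n$ with $\|T_{m,n}-\id\|\leq r/2$ there for all $m\geq n$. Since
$$T_{m',n}-T_{m,n}=(T_{m',m}-\id)\circ T_{m,n},$$
the sequence $(T_{m,n})_m$ converges uniformly on $B(Q,2r)$. Its limit is within $r/2$ of the identity, so it takes the value $Q$ by Brouwer's Theorem. Thus $\Phi_n^{-1}(B(Q,2r))\subset\UU$ and $Q\in\Phi(\UU)$.

If $(x,y)\in V$, then (\ref{eq:T}) shows that $f_n\ra0$ near $x$, and then also near $y$. So $V\subset\BB\times\BB\subset\C^*\times\C^*$. The identities $\Phi_n\circ F=(ay_{n+1},x_n)$ and $\Phi_n\circ F^{-1}=(y_n,x_{n-1}/a)$ give the invariance of $\UU$ and the functional equation. They also give $F^{2n}\ra h_1$ and $F^{2n+1}\ra h_2$ on $\UU$. These maps are submersions, and they are distinct because $h_1h_2=a$.

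A component $U_0$ of $\UU$ thus lies in a Fatou component $U$, to which Proposition~\ref{prop:rescaled} applies. Choose $P_0\in U_0$. Since $\Phi_n(P_0)$ converges, $(\Phi_n)$ is locally bounded on $U$. It converges on $U_0$, hence on $U$ by Vitali's Theorem. So $U=U_0$.
\end{proof}

\subsection{Geometric structure of the components}

Call a component of $\BB$ \emph{rapid} if it contains a disk $D$ such that $\sup_D|f_n|=O(n^{-N})$ for every $N$.

\begin{thm}[Product structure]\label{thm:product}
Let $|a|>1$ and let $\Omega_1,\Omega_2$ be rapid components of $\BB$, possibly equal. Then $\Omega_1\times\Omega_2$ is a component of $V$. Hence $U(\Omega_1,\Omega_2):=\Phi^{-1}(\Omega_1\times\Omega_2)$ is an escaping Fatou component biholomorphic to $\H\times\H$, and $F$ maps it onto $U(a\Omega_2,\Omega_1)$. Its limit sets are the sets of quotients $\Omega_1/\Omega_2$ and $a\Omega_2/\Omega_1$.
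\end{thm}
\begin{proof}
Let $K\subset\Omega_j$ be compact and let $D\Subset\Omega_j$ be a disk as in the definition. Since $(f_n)$ is locally bounded on $\Omega_j$, the two constants theorem gives $C$ and $\vartheta>0$ with $\sup_K|f_n|\leq C\sup_D|f_n|^\vartheta$. Hence $\sum\sup_K|f_n|<\infty$, and (\ref{eq:T}) shows that $\Omega_1\times\Omega_2\subset V$. This set is a component of $\BB\times\BB\supset V$, so it is a component of $V$. The rest follows from Proposition~\ref{prop:conj} and the Riemann Mapping Theorem.
\end{proof}

For $f(z)=e^{-z^m}$ and $a=\delta e^{2\pi i/m}$, the set $\BB$ consists of the $m$ sectors $\{\Re\zeta^m>0\}$, all rapid. We recover the $m^2$ components of \cite{BBS23,Bel24}, now for every $\delta>1$.

\begin{proof}[Proof of Theorem~\ref{thm:two}, item 2]
The infinite products $\prod z_{n+2}/(az_n)$ over large even $n$ and over large odd $n$ converge on the ball. So, after shrinking it, $\Phi_n$ converges on it, and $f_n(x_n)=a(y_{n+1}-y_n)$ and $f_{n+1}(y_{n+1})=x_{n+1}-x_n$ are $O(n^{-N})$ for every $N$. Let $P$ be its center. As $x_\infty,y_\infty$ are nonconstant, the images of the ball under $x_n$ and $y_n$ contain fixed disks around $x_\infty(P)$ and $y_\infty(P)$ for large $n$. So these two points lie in rapid components, and Theorem~\ref{thm:product} applies.
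\end{proof}

\subsection{The half plane case and the image of $h_1,h_2$}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By (\ref{eq:growth}), $f_n=O(n^{-N})$ on compact subsets of $\H$ for every $N$. So $\H$ lies in a rapid component $\Omega$, and $a\Omega=\Omega$ because $a\H=\H$. Theorem~\ref{thm:product} gives items 1--3 for $U=U(\Omega,\Omega)$, and $h_1(U)=h_2(U)=\Omega/\Omega$. This set lies in $\C^*$ and contains $\H/\H=\C\setminus(-\infty,0]$. If $\Omega\neq\H$, then $\Omega$ contains a point $\zeta$ with $\Re\zeta<0$. For $t>0$ we have $-\zeta/t\in\H$, so $-t\in\Omega/\Omega$.
\end{proof}

\begin{rem}\label{rem:correction}
Both cases of item 4 occur for functions bounded in $\H$. For $f(z)=\int_0^\infty e^{-t^2-zt}dt$, rotating the path of integration shows that $\Omega\supset\{|\arg\zeta|<3\pi/4\}$. For $f(z)=e^{-z}$ we have $\Omega=\H$, so the limit sets omit the negative real axis. Thus item 2 of \cite[Theorem 1.2]{BSZ20} (first arXiv version), which asserts that they contain $\C^*$, holds only when $\Omega\neq\H$. The argument given there uses that $z/w$ takes every value on $\{\Re z,\Re w>R\}$, but $z/w$ is never negative on that set.
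\end{rem}

\section{An escaping component biholomorphic to a tube over a pentagon}\label{sect:sharp}

In this section we prove Theorem~\ref{thm:sharp}, keeping the notation of Section~\ref{sect:linear}. We arrange that $f_{n+1}\approx-f_n$. Then $T_{n+2,n}$ is nearly a commutator of two shears, and its second order term accumulates near one corner of $\BB\times\BB$. This is the mechanism of second order averaging for differential equations \cite{KJ87}. Here and in Section~\ref{sect:exist} we use the following result (see \cite[Chapter IV]{Gai87}).

\begin{thm}[Arakelyan]
Let $E\subset\C$ be closed, with $\hat\C\setminus E$ connected and locally connected at $\infty$. If $g$ is holomorphic near $E$, there is an entire $f$ with $|f-g|\leq1$ on $E$.
\end{thm}

\subsection{Construction of $f$}

Let $b=\log a$ and $S=\C\setminus(-\infty,0]$, on which we use the principal logarithm. By assumption there are $N\geq1$ and $R_k\ra\infty$ with $\epsilon(R_k)\geq(\log R_k)^{-N}$. Let $n_k=\lfloor\log R_k/(2b)\rfloor$. Passing to a subsequence, we assume that $n_1$ is large and $n_{k+1}\geq8n_k$. Set $\kappa=2N$ and $\sigma_k=n_k^{1/3}$, so that $\sigma_k\geq2^k$. Choose an odd multiple $\theta_k$ of $\pi/b$ with $\theta_k=\kappa\log\sigma_k+O(1)$, so that $a^{i\theta_k}=-1$. On $S$ define
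$$c_k=\sigma_k^{-2/5}e^{-\pi\theta_k},\qquad u_k(z)=c_kz^{1+i\theta_k},\qquad g_k(z)=u_k(z)\exp\left(-\frac{(b^{-1}\log z-n_k)^2}{\sigma_k^2}\right).$$
Writing $|z|=a^t$, we have
\begin{equation}\label{eq:uk}
|u_k(z)|=\sigma_k^{-2/5}|z|\,e^{-\theta_k(\pi+\arg z)},\qquad |g_k(z)|\leq C|u_k(z)|\,e^{-(t-n_k)^2/\sigma_k^2}.
\end{equation}
The sets $A_k=\{z\in S:|t-n_k|<n_k/2\}$ are pairwise disjoint. Outside $A_k$ we have $t\leq3|t-n_k|$ and $(t-n_k)^2/\sigma_k^2\geq\sigma_k|t-n_k|/2$. Taking $\sigma_1\geq6b+2$, we get $|g_k|\leq Ce^{-n_k/2}$ on $S\setminus A_k$. So $g=\sum g_k$ is holomorphic on $S$. It is bounded outside $\bigcup A_k$, and $g=g_k+O(1)$ outside $\bigcup_{j\neq k}A_j$, uniformly in $k$.

Let $f$ be entire with $|f-g|\leq1$ on $E=\{z:\dist(z,(-\infty,0])\geq1\}$. For $z\in A_k\cap\H$ we have $|z|\leq R_k$, so by (\ref{eq:uk})
$$|g_k(z)|\leq C|z|\sigma_k^{-\kappa\pi/2}\leq C|z|n_k^{-N}\leq C'|z|\epsilon(R_k)\leq C'|z|\epsilon(|z|).$$
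Hence $f$ satisfies the bound in Theorem~\ref{thm:sharp}. Moreover $f(z)=o(|z|)$ on $E$, while $|f(a^{n_k})|\geq c_ka^{n_k}-O(1)\ra\infty$. So $f$ is transcendental and $S\subset\BB$. Since $\BB$ contains no circle centered at $0$, we have $\BB=S$.

\subsection{The image of the conjugacy}

For $n_k/3\leq n<n_{k+1}/3$ set
$$\rho_n=e^{-(n-n_k)^2/(2\sigma_k^2)},\qquad r_n=\sigma_k^{-6/5}\rho_n+a^{-n},\qquad t_n(x,y)=\frac{1+i\theta_k}{a}\,c_k^2\rho_n^4\,e^{i\theta_k(\log x+\log y)}.$$
The sum of $\rho_n$ over this range is $O(\sigma_k)$, so $\sum r_n<\infty$.

\begin{lem}\label{lem:commutator}
Uniformly on compact subsets of $S\times S$, we have $T_{n+1,n}\ra\id$ and
$$T_{n+2,n}(x,y)=\big(x(1-t_n(x,y)),\ y(1+t_n(x,y))\big)+O(r_n).$$
\end{lem}
\begin{proof}
Let $\zeta$ range in a compact subset of $S$, let $n$ be large and $j\in\{0,1,2\}$. Then $a^{n+j}\zeta$ lies in $E$ and in no $A_i$ with $i\neq k$. Hence
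$$f_{n+j}(\zeta)=(-1)^{n+j}u_k(\zeta)\,e^{-(s+h)^2}+O(a^{-n}),\qquad s=\frac{n-n_k}{\sigma_k},\quad h=\frac{j+b^{-1}\log\zeta}{\sigma_k}.$$
For real $s$ and $|h|\leq1$ we have $|e^{-(s+h)^2}-e^{-s^2}|\leq C|h|e^{-s^2/2}$. So, with $q=(-1)^n\rho_n^2u_k$,
$$f_{n+j}=(-1)^jq+O(r_n),\qquad q=O(\sigma_k^{-2/5}\rho_n).$$
In particular $T_{n+1,n}\ra\id$. By Cauchy's estimates $q'$ and $q''$ obey the same bound as $q$, so any product of three of these functions is $O(r_n)$. By (\ref{eq:T}), up to errors $O(r_n)$, the point $(x'',y'')=T_{n+2,n}(x,y)$ is given by
$$y'=y+a^{-1}q(x),\quad x'=x-q(y'),\quad y''=y'-a^{-1}q(x'),\quad x''=x'+q(y'').$$
Taylor's formula gives
$$y''-y=a^{-1}q'(x)q(y)+O(r_n),\qquad x''-x=-a^{-1}q'(y)q(x)+O(r_n).$$
Finally, $a^{-1}q'(x)q(y)=y\,t_n$ and $a^{-1}q'(y)q(x)=x\,t_n$.
\end{proof}

\begin{prop}\label{prop:pentagon}
Let $\delta=1/(5\kappa)$. Then $V=\{(x,y)\in S\times S:\ \arg x+\arg y>-2\pi+\delta\}$.
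\end{prop}
\begin{proof}
We know that $V\subset S\times S$. Put $\alpha=2\pi+\arg x+\arg y\in(0,4\pi)$. Then, with constants independent of $n,x,y$,
\begin{equation}\label{eq:tn}
|t_n(x,y)|\asymp\theta_k\rho_n^4\,\sigma_k^{-4/5-\kappa\alpha}=\theta_k\rho_n^4\,\sigma_k^{-1-\kappa(\alpha-\delta)}.
\end{equation}
Where $\alpha\geq\delta+\eta$ with $\eta>0$, we get $\sum_n\sup|t_n|\leq C\sum_k\theta_k\sigma_k^{-\kappa\eta}<\infty$. By Lemma~\ref{lem:commutator}, $\{\alpha>\delta\}\subset V$.

Suppose that $Q\in V$ and $\alpha(Q)\leq\delta$. Let $J=\lfloor\sigma_k/2\rfloor$ and consider the points $Q_n=T_{n,n_k}(Q)$ for $n=n_k,n_k+2,\dots,n_k+2J$. They tend to $Q$ uniformly as $k\ra\infty$. Let $\xi_n,\eta_n$ be the logarithms of their coordinates. In this range $\rho_n^4\geq e^{-2}$, and both $r_n$ and $t_n^2$ are $O(\sigma_k^{-6/5})$. So Lemma~\ref{lem:commutator} gives
$$\xi_{n+2}-\xi_n=-t_n(Q_n)+O(\sigma_k^{-6/5}),\qquad \eta_{n+2}-\eta_n=t_n(Q_n)+O(\sigma_k^{-6/5}).$$
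Therefore $\xi_n+\eta_n$ varies by $O(\sigma_k^{-1/5})$ over the whole range. Since $\theta_k\sigma_k^{-1/5}\ra0$, it follows that $t_n(Q_n)=(1+o(1))t_n(Q)$ uniformly. The numbers $t_n(Q)$ all have the same argument, and by (\ref{eq:tn}) their modulus is at least $c\,\theta_k/\sigma_k$ for some $c>0$. Summing,
$$|\eta_{n_k+2J}-\eta_{n_k}|\geq c'\theta_k-o(1)\ra\infty,$$
which contradicts $Q_n\ra Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
The set $V$ is connected, $L$-invariant, and contains $\H\times\H$. By Proposition~\ref{prop:conj}, $U=\UU$ is an invariant escaping component with two limit functions of rank 1, and $F|_U$ is conjugate to $L|_V$. The map $(\log x,\log y)$ sends $V$ onto the tube $\R^2+i\Pi$ over the pentagon
$$\Pi=\{(s,t)\in(-\pi,\pi)^2:\ s+t>-2\pi+\delta\}.$$

Suppose that this tube is biholomorphic to $\D\times\D$. Real translations then give a continuous injective homomorphism from $\R^2$ to $\Aut(\D)\times\Aut(\D)$, the identity component of $\Aut(\D\times\D)$. Abelian subalgebras of $\mathfrak{sl}_2(\R)$ have dimension at most one, so it has the form $v\mapsto(\exp(l_1(v)X_1),\exp(l_2(v)X_2))$ with linear forms $l_1,l_2$. By injectivity, $l_1,l_2$ are independent and each one-parameter group $\exp(tX_j)$ is hyperbolic or parabolic. Such a group is conjugate to the real translations of a horizontal strip or half plane $S_j$.

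We obtain a biholomorphism $\Psi:\R^2+i\Pi\ra S_1\times S_2$ and a real invertible matrix $M$ with $\Psi(\zeta+v)=\Psi(\zeta)+Mv$ for $v\in\R^2$. Then $d\Psi\equiv M$, so $\Pi$ is an affine image of a product of two intervals. This is false for a pentagon.
\end{proof}

\section{Escaping components biholomorphic to $\H\times\C$}\label{sect:HC}

In this section we prove item 1 of Theorem~\ref{thm:two}. We show that the rescaled iterates are attracted to a curve, in analogy with recurrent components of rank 1 \cite{BS91,ABFP19}. Let $U$ be as in that theorem, with $F^{2n}\ra h_1$, $F^{2n+1}\ra h_2$ and $|\lambda|>|a|$. Fix $P_0\in U$, let $s_n=z_{2n}(P_0)$, and change the normalization of Section~\ref{sect:linear} to
$$\Phi_n=s_n^{-1}F^{2n}=(x_n,y_n),\qquad f_n(\zeta)=s_n^{-1}f(s_n\zeta),\qquad T_{m,n}=\Phi_m\circ\Phi_n^{-1}.$$
By Proposition~\ref{prop:rescaled}, $U$ is a component of the set where $(\Phi_n)$ is locally bounded, and $s_{n+1}/s_n\ra\lambda$. The Jacobian $J_n=a^{2n}/s_n^2$ of $\Phi_n$ satisfies $J_{n+1}/J_n\ra(a/\lambda)^2$, so $J_n\ra0$.

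\begin{lem}\label{lem:curve}
Suppose that $\Phi_n\ra(Z,W)$ on $U$ along a sequence $\NN$. Then $\Omega:=Z(U)=W(U)$ is a domain in $\C^*$ with $\lambda\Omega=\Omega$. Along $\NN$, the functions $f_n/(\lambda-a)$ converge on $\Omega$ to a function $g$ with $W=g\circ Z$, and the maps $T_{n+1,n}$ are uniformly bounded near each point of the graph of $g$.
\end{lem}
\begin{proof}
The functions $Z,W$ have no zeros and satisfy $Z/W=h_1$, $W\circ F=Z$ and $Z\circ F=\lambda W$. So both are nonconstant, and the first claim follows from $F(U)=U$. By Lemma~\ref{lem:zero}, $(f_n)_{n\in\NN}$ is locally bounded on $\Omega$. By (\ref{eq:rec}), $f_n(x_n)\ra(\lambda-a)W$, and this determines the limit of $f_n$. Finally,
$$T_{n+1,n}(x,y)=\frac{s_n}{s_{n+1}}\big(f_n(y')+ax,\,y'\big),\qquad y'=f_n(x)+ay,$$
and at the point $(x,g(x))$ we have $y'\ra\lambda g(x)\in\Omega$.
\end{proof}

\begin{lem}\label{lem:attract}
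Let $P\in U$ with $dh_1(P)\neq0$. There are $r,C,n_0$ such that $\|T_{m,n}\|\leq C$ on the ball $B(\Phi_n(P),r)$ for all $m\geq n\geq n_0$.
\end{lem}
\begin{proof}
Choose a line $\iota(\zeta)=P+\zeta e$ with $(h_1\circ\iota)'(0)\neq0$. For every limit $(Z,W)$ we have $h_1=Z/(g\circ Z)$, hence $(Z\circ\iota)'(0)\neq0$. Applying Lemma~\ref{lem:curve} to all convergent subsequences, we see that for large $n$ the numbers $|(x_n\circ\iota)'(0)|$ are bounded below, and the maps $T_{n+1,n}$ are uniformly bounded on balls of fixed radius around $\Phi_n(P)$. Thus the maps
$$\Psi_n(\zeta,v)=\Phi_n(\iota(\zeta))+\left(0,\frac{v}{(x_n\circ\iota)'(\zeta)}\right)$$
are injective, have Jacobian $1$, and are uniformly bi-Lipschitz on a fixed bidisk centered at $0$. The maps $G_n=\Psi_{n+1}^{-1}\circ T_{n+1,n}\circ\Psi_n$ are defined and uniformly bounded on a smaller fixed bidisk. They fix $\{v=0\}$ pointwise and have Jacobian $J_{n+1}/J_n$, so
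$$G_n(\zeta,v)=\Big(\zeta+O(v),\ \frac{J_{n+1}}{J_n}\,v+O(v^2)\Big)$$
uniformly in $n$. Since $|a/\lambda|<1$, if we start at a large time $n$ in a small enough fixed bidisk, then $v$ decreases geometrically and $\zeta$ moves by $O(v)$ in total. So the orbit stays in the bidisk where the $G_m$ are defined, and the claim follows.
\end{proof}

From now on fix $\NN,Z,W,\Omega,g$ as in Lemma~\ref{lem:curve}.

\begin{lem}\label{lem:bundle}
The domain $\Omega$ is simply connected, and $Z:U\ra\Omega$ is a holomorphic principal $\C$-bundle.
\end{lem}
\begin{proof}
The critical values of $Z$, together with the critical points of the nonconstant function $x/g(x)$, form a countable set. For $x\in\Omega$ outside this set, $dh_1\neq0$ on $Z^{-1}(x)$. Any Jordan polygon in $\Omega$ avoids this set after an arbitrarily small translation. Let $\gamma\subset\Omega$ be a polygon which avoids it, and let $D$ be its interior. By the maximum principle $f_n$ converges near $\overline D$ along $\NN$, so $g$ extends to $D$.

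By Lemma~\ref{lem:attract} and the compactness of $\gamma$, there is $r>0$ such that the maps $T_{m,n}$, for large $n\in\NN$ and all $m\geq n$, are uniformly bounded on $\{(x,g(x)+v):x\in\gamma,\ |v|<r\}$. By the maximum principle in $x$, they are uniformly bounded on
$$M=\{(x,g(x)+v):\ x\in D,\ |v|<r\}.$$
For large $n\in\NN$ the connected set $\Phi_n^{-1}(M)$ meets $U$, and $(\Phi_m)_m$ is bounded on it. Hence it is contained in $U$. The functions $R_n=Z\circ\Phi_n^{-1}$ are therefore defined on $M$. They are uniformly bounded there, being limits of first coordinates of the $T_{m,n}$. Pass to a subsequence with $R_n\ra R$. From $R_n\circ\Phi_n=Z$ we get $R(x,g(x))=x$ for $x\in D\cap\Omega$, hence for all $x\in D$. By Hurwitz's Theorem $D\subset Z(U)=\Omega$. So $\Omega$ is simply connected.

Now let $x_0\in\Omega$, take $\gamma$ around $x_0$, and use the coordinates $(x,v)$ on $M$. Since $R(x,0)=x$, there is a bidisk $M'\Subset M$ centered at $(x_0,0)$ such that, for large $n$ in our subsequence, $\partial_xR_n\neq0$ on $M'$ and $\{R_n=x_0\}\cap M'$ is a graph over the $v$-disk. On $Z^{-1}(x_0)$ the maps $\Phi_n$ converge to the center of $M'$, so each compact subset of this fiber is eventually mapped into that graph. Hence $Z$ is a submersion whose fibers are connected and simply connected.

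The vector field $H_Z=(\partial_wZ,-\partial_zZ)$ has no zeros and is tangent to the fibers. Its push-forward by $\Phi_n$ is $J_nH_{R_n}$, and the fields $H_{R_n}$ are uniformly bounded on $M'$. So the flow of $H_Z$ starting at a point of $Z^{-1}(x_0)$ is defined for complex times $|t|<c/|J_n|$, with $c>0$ independent of $n$. As $J_n\ra0$, the field is complete. The resulting action of $\C$ is transitive on each fiber, and it is free because the fibers are simply connected. Local sections of $Z$ give local trivializations.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}, item 1]
We have $Z\circ F=\psi\circ Z$ with $\psi=\lambda g$, and $Z\circ F^2=\lambda Z$. So $\psi$ is an automorphism of $\Omega\simeq\H$ with $\psi^2(\zeta)=\lambda\zeta$, and $F$ maps fibers to fibers by affine maps.

Suppose that $|\lambda|=1$. Then the orbits of $\psi^2$ are recurrent, so $\psi^2$ has a fixed point in $\Omega$ by the Denjoy--Wolff Theorem. Since $0\notin\Omega$, this forces $\lambda=1$, and so $|a|<1$. Then $F^2$ preserves $Z$ and has Jacobian $a^2$, so it acts on each fiber as $t\mapsto a^2t+\text{const}$. It therefore has a fixed point in $U$, which is impossible. Hence $|\lambda|>1$.

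By Koebe's Theorem the hyperbolic density of $\Omega$ is at least $1/(2|\zeta|)$, so $\psi^2$ moves every point by at least $\frac12\log|\lambda|$. Thus $\psi$ is hyperbolic, and there is a conformal map $\chi:\Omega\ra\H$ with $\chi\circ\psi=\mu\chi$ for some $\mu>1$. The quotient $U/\langle F\rangle$ is a holomorphic bundle of affine lines over the annulus $\Omega/\langle\psi\rangle$. On a noncompact Riemann surface line bundles are trivial and $H^1(\mathcal O)=0$ \cite[\S26, \S30]{For81}, so this bundle is trivial. A trivialization lifts to a function $t:U\ra\C$ which is biholomorphic on each fiber and satisfies $t\circ F=t$. The map $(\chi\circ Z,t):U\ra\H\times\C$ is the required conjugacy.
\end{proof}

\section{Transcendental H\'enon maps with any number of rank 1 limit functions}\label{sect:exist}

In this section we prove Theorem~\ref{thm:exist}. We choose $f$ so that $F$ nearly preserves a curve on which it acts as a translation, and along which the ratio $z/w$ oscillates.

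\begin{proof}[Proof of Theorem~\ref{thm:exist}]
Let $\omega=e^{i\beta}$, $0<\beta\leq\pi$, have multiplicative order $p$. Let $\Lambda\geq\pi$ be large depending on $a$, and set $\nu=\beta/\Lambda\leq1$. On the strip $|\Im\tau|<2$ define
$$\gamma(\tau)=\exp\big(\tau+e^{i\nu\tau}/100\big).$$
The exponent has derivative within $1/10$ of $1$, and imaginary part in $(-\pi,\pi)$. So $\gamma$ is univalent, and $|\gamma|$ and $|\gamma'|$ lie between $\frac12e^{\Re\tau}$ and $2e^{\Re\tau}$. Let $E=\gamma(\{\Re\tau\geq0,\ |\Im\tau|\leq1\})$. Since $E\cup\{\infty\}$ is a closed Jordan domain, Arakelyan's Theorem gives an entire $f$ with
$$|f(\gamma(\tau))-\gamma(\tau+\Lambda)+a\gamma(\tau-\Lambda)|\leq1\qquad\text{for }\gamma(\tau)\in E.$$
As $\tau\ra+\infty$ along $\R$, writing $u=e^{i\nu\tau}/100$,
$$f(\gamma(\tau))/\gamma(\tau)=e^{\Lambda}e^{(\omega-1)u}-ae^{-\Lambda}e^{(\overline\omega-1)u}+o(1).$$
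If $e^{2\Lambda}>|a|$, the main term is a nonconstant entire function of $u$. So $f(z)/z$ has no limit at $\infty$, and $f$ is transcendental.

Suppose that
$$z_n=\gamma(\tau_n),\qquad z_{n-1}=\gamma(\tau_n-\Lambda)+v_n,\qquad\text{with }\Re\tau_n>0,\ |\Im\tau_n|<1,\ |v_n|<1.$$
Then $|z_{n+1}-\gamma(\tau_n+\Lambda)|\leq1+|a|$. By Koebe's Theorem, $z_{n+1}=\gamma(\tau_{n+1})$ with
$$|\tau_{n+1}-\tau_n-\Lambda|\leq Ce^{-\Lambda-\Re\tau_n},\qquad |v_{n+1}|=|\gamma(\tau_n)-\gamma(\tau_{n+1}-\Lambda)|\leq Ce^{-\Lambda},$$
where $C$ depends only on $a$. Let $G$ be the domain of initial points with $\Re\tau_0>0$, $|\Im\tau_0|<1/2$ and $|v_0|<1$. For $\Lambda$ large, induction shows that on $G$ these estimates hold for all $n$, with $|\tau_n-n\Lambda-\tau_0|\leq1/4$. So $\tau_n-n\Lambda$ converges uniformly on $G$ to a holomorphic function $\tau_\infty$. It is nonconstant, since $|\tau_\infty-\tau_0|\leq1/4$.

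It follows that, uniformly on $G$, $z_n\ra\infty$ and
$$\frac{z_n}{z_{n-1}}=\exp\left(\Lambda+\frac{\omega^n(1-\overline\omega)}{100}\,e^{i\nu\tau_\infty}\right)+o(1).$$
So $G$ lies in an escaping Fatou component $U$. The limit functions of $U$ are obtained on $G$ by replacing $\omega^n$ with the points of the closed group generated by $\omega$. They are nonconstant and pairwise distinct, so there are $p$ of them. Points of $G$ with $\tau_0$ real are mapped into $G$, so $U$ is invariant. If $p=2$, then $\omega=-1$ and $\lambda=e^{2\Lambda}>|a|$.
\end{proof}

\end{document}
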